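\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem*{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Stability and size limit of vortex lattices in exciton-polariton condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of circularly pumped exciton-polariton condensates indicate that a slow reservoir destroys the spontaneous vortex lattice and that an external rotation restores it. Here, we show analytically that the reservoir limits the size of the lattice, even under rotation. Vortices burn holes in the reservoir and leave its mean density above threshold. We prove, at arbitrary pump power and interaction strength, that this excess gain bounds from below the largest growth rate of a uniform lattice once the squared pump radius $R_P^2$ greatly exceeds the reservoir decay rate $\gamma_R$ in trap units. Under rotation at the trap frequency, all sufficiently large uniform lattices are therefore unstable, for every finite $\gamma_R$. Without rotation they are unstable for $\gamma_R^{1/2}\ll R_P\lesssim\gamma_R$, where adiabatic elimination of the reservoir is usually trusted. Near threshold we obtain the growth rates of the infinite triangular lattice in closed form, together with the energy relaxation that stabilizes it for every reservoir decay rate.
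\end{abstract}

\maketitle

\section{Introduction}

A superfluid that carries angular momentum arranges it in quantized vortices. In equilibrium these order into a triangular lattice, as predicted for superconductors~\cite{Abrikosov} and imaged in atomic gases~\cite{AboShaeer}. Such a lattice can be made larger simply by enlarging the sample.

Condensates of exciton-polaritons~\cite{Kasprzak,RMP} are of a different kind. Their particles escape from the cavity and are replaced from a reservoir of pumped excitons, so any pattern they form has to be sustained by gain and loss. The usual description is the open-dissipative Gross-Pitaevskii equation (ODGPE)~\cite{WC}. When the reservoir decay rate $\gamma_R$ is large, the reservoir is commonly eliminated by the adiabatic approximation.

Within this approximation, Keeling and Berloff found that a trapped condensate under a circular pump of radius $R_P$ spontaneously forms a lattice of about $R_P^2$ vortices, which rotates at nearly the trap frequency~\cite{KB}. Later work treated the instability of the vortex-free state analytically and studied the lattice numerically~\cite{Borgh,Sierra}, also under external rotation~\cite{Padhi}. Sun \emph{et al.}~\cite{Sun} simulated the full ODGPE. They observed that the lattice loses vortices and melts as $\gamma_R$ falls to the polariton decay rate $\gamma_c$ and below, and that it is restored by rotation at the trap frequency. Analytical criteria that retain the reservoir are known for the uniform condensate. They include a long-wavelength instability driven by the reservoir repulsion~\cite{WC,Smirnov}, and the requirement that occupied modes be slower than the reservoir~\cite{BM}. Analytical stability theories of vortex lattices~\cite{ST,GST} concern equations without a reservoir.

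In this work, we determine analytically how the reservoir destabilizes a vortex lattice. The control parameter of the instability is $R_P^2/\gamma_R$, which compares the number of vortices with the reservoir decay rate in trap units. When it is large, a uniform lattice has a mode that grows at least as fast as the mean excess gain left by the vortices. This holds for the finite pumping spot of Ref.~\cite{Sun}, with no expansion in the pump power or the interactions. It follows that the condition $\gamma_R\gg\gamma_c$ does not guarantee stability, and that rotation at the trap frequency cannot stabilize a large lattice. Energy relaxation can, and we compute the required amount near threshold. The mechanism is the spatial hole burning known from multimode lasers~\cite{TSD}.

The paper proceeds as follows. Section~\ref{sec:model} sets up the model and its linearization. Section~\ref{sec:result} treats the infinite lattice near threshold, proves the instability of finite lattices, and compares the cases with and without rotation. Section~\ref{sec:summary} concludes.

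\section{Models}
\label{sec:model}

We measure lengths in $\sqrt{\hbar/m\omega}$ and times in $2/\omega$, where $\omega$ is the trap frequency. The model of Ref.~\cite{Sun} is then
\begin{equation}
\begin{aligned}
i\partial_t\psi&=\Big[H-2\Omega L_z+g_c|\psi|^2+g_Rn_R+\frac i2(Rn_R-\gamma_c)\Big]\psi,\\
\partial_tn_R&=P\chi-(\gamma_R+R|\psi|^2)n_R .
\end{aligned}
\end{equation}
Here $H=-\nabla^2+r^2$, $L_z=-i\partial_\theta$, and $\chi=\Theta(R_P-r)$ is the pump profile. The constants $g_c$ and $g_R$ are the interactions, $R$ is the scattering rate and $P$ the pump power. The external rotation is $\Omega$, whose sign can be changed by a reflection.

With $\phi=\sqrt{R/\gamma_R}\,\psi$ and $x=Rn_R/\gamma_c$, the equations become
\begin{equation}
\begin{aligned}
\partial_t\phi&=-i(H-2\Omega L_z+g|\phi|^2)\phi+(\kappa x-\gamma_c/2)\phi,\\
\partial_tx&=\gamma_R\big[p\chi-(1+|\phi|^2)x\big],
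\end{aligned}
\label{eq:model}
\end{equation}
where
\begin{equation}
p=\frac{P}{P_{th}}=\frac{PR}{\gamma_c\gamma_R},\qquad g=\frac{g_c\gamma_R}{R},\qquad \kappa=\frac{\gamma_c}{2}(1-i\eta),\qquad \eta=\frac{2g_R}{R}.
\end{equation}
We keep $p>1$, $\gamma_c>0$, $g$ and $\eta\ge0$ fixed but arbitrary. Then $\gamma_R$ controls only the speed of the reservoir, and $\gamma_R=\infty$ is the adiabatic approximation. The letter $C$ denotes constants independent of $R_P$ and $\gamma_R$.

A rigid lattice has the form $\phi=e^{-i\mu t}\Phi(r,\theta-wt)$, $x=X(r,\theta-wt)$, where $w$ is its angular velocity relative to the reservoir. With $s=|\Phi|^2$ and $K=H-(2\Omega+w)L_z-\mu$, it obeys
\begin{align}
iK\Phi&=(\kappa X-\gamma_c/2-igs)\Phi,\label{eq:Phi}\\
-w\,\partial_\theta X&=\gamma_R\big[p\chi-(1+s)X\big].\label{eq:X}
\end{align}
Integrating Eq.~(\ref{eq:X}) along circles gives $p\chi/(1+\max s)\le X\le p\chi$.

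We linearize in the frame of the lattice, with perturbations $(u,v,x_1)e^{zt}$ of $(\Phi,\Phi^*,X)$. For $\re z>0$ the reservoir can be eliminated exactly: $x_1=-M(z)(\Phi^*u+\Phi v)$, where $M(z)=[z+\gamma_R(1+s)-w\partial_\theta]^{-1}\gamma_RX$. Explicitly,
\begin{equation}
[M(z)h](r,\theta)=\gamma_R\int_0^\infty\! d\tau\,
e^{-z\tau-\gamma_R\int_0^\tau[1+s(r,\theta+w\tau')]d\tau'}\,(Xh)(r,\theta+w\tau),
\label{eq:M}
\end{equation}
so that $\|M\|\le p$ and $M=\chi M\chi$. The remaining equations are $(\mathsf G^{-1}-\mathsf V)(u,v)^T=0$, with
\begin{equation}
\mathsf G=\operatorname{diag}(G_+,G_-),\qquad G_+=(z+\gamma_c/2+iK)^{-1},\qquad G_-=(z+\gamma_c/2-iK^*)^{-1},
\end{equation}
\begin{equation}
\mathsf V=\begin{pmatrix}W&-ig\Phi^2\\ ig\Phi^{*2}&W^*\end{pmatrix}
-\begin{pmatrix}\kappa\Phi\\ \kappa^*\Phi^*\end{pmatrix}M(z)\begin{pmatrix}\Phi^*&\Phi\end{pmatrix},
\qquad W=\kappa X-2igs .
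\label{eq:V}
\end{equation}
The asterisk denotes complex conjugation. Thus $z$ is an eigenvalue exactly when $1-T(z)$ has a kernel, where $T=\mathsf V\mathsf G$.

The operator $H-2L_z=4\hat n+2$ is a Landau Hamiltonian. Its states $|n,l\rangle$ have level index $n\ge0$ and angular momentum $l\ge-n$, and
\begin{equation}
K=4\hat n+2-\mu+\delta L_z,\qquad \delta=2-2\Omega-w .
\end{equation}
Let $\Pi_n$ project on level $n$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. We need three standard formulas, in which $b$ is an oscillator annihilation operator and $D(a)=e^{ab^\dagger-a^*b}$~\cite{CG}.

First, up to a phase independent of $n$,
\begin{equation}
\Pi_n(\mathbf r,\mathbf r')=\pi^{-1}e^{-|\mathbf r-\mathbf r'|^2/2}L_n(|\mathbf r-\mathbf r'|^2),
\label{eq:kernel}
\end{equation}
where $L_n$ is a Laguerre polynomial. Second, a function $f$ with Fourier transform $\hat f$ satisfies
\begin{equation}
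\|\Pi_nf\Pi_{n'}\|_2^2=\frac1{4\pi^3}\int d^2q\,|\hat f(\mathbf q)|^2\,|\langle n|D(q/2)|n'\rangle|^2 .
\label{eq:form}
\end{equation}
Third, $\pi|\langle\mathbf r|n,l\rangle|^2=|\langle n+l|D(r)|n\rangle|^2$ is a probability distribution for $l$ at fixed $n$ and $r$. It is the distribution of $b^\dagger b-n+r(b+b^\dagger)+r^2$ in the oscillator state $|n\rangle$. Its moments therefore satisfy
\begin{equation}
\mathbb E\,l=r^2,\qquad \mathbb E(l-r^2)^2=(2n+1)r^2,\qquad \mathbb E\,l^4\le C\big[r^8+(1+r)^4(n+1)^2\big].
\label{eq:moments}
\end{equation}

\section{Stability and size limit of vortex lattices}
\label{sec:result}

\subsection{Infinite vortex lattices near threshold}
\label{sec:threshold}

We begin with a case that can be solved explicitly: $\Omega=1$, $w=0$, $R_P=\infty$, and small $\epsilon=p-1$. The net gain of the empty cavity is $\alpha=\gamma_c\epsilon/2$. In this subsection only, we include energy relaxation~\cite{Wouters10} by adding $-4\lambda\hat n\phi$ to $\partial_t\phi$, with $\lambda=O(\epsilon)$. The model of Ref.~\cite{Sun} has $\lambda=0$.

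Consider functions with the magnetic periodicity of a triangular lattice of cell area $\pi$. Each Landau level contains one such function $u_n$, which we normalize so that $|u_n|^2$ has unit mean. Put $X=p/(1+s)$ and $\Phi=Au_0+\Phi_\perp$. Since $\hat n$ is invertible on the complement of $u_0$, the implicit function theorem gives $\Phi_\perp=O(A^3)$. The projection of Eq.~(\ref{eq:Phi}) on $u_0$ is
\begin{equation}
i(\mu-2)+\kappa p-\gamma_c/2=(\kappa p+ig)\beta A^2+O(A^4).
\end{equation}
Here $\beta=\sum_{\mathbf Q}e^{-Q^2/4}\approx1.16$ is the mean of $|u_0|^4$, and $\mathbf Q$ runs over the reciprocal lattice. The real and imaginary parts give $A^2=\epsilon/\beta+O(\epsilon^2)$ and $\mu=2+\eta\gamma_c/2+O(\epsilon)$. A vortex lattice thus exists for small $\epsilon$, and it is the same for every $\gamma_R$.

Its spectrum, however, depends on $\gamma_R$. At each Bloch vector, level $n$ contains one state, which is a magnetic translate of $u_n$ by some vector $\mathbf d$. For $n\ge1$ the unperturbed eigenvalue $-4(i+\lambda)n$ is simple and isolated, and the perturbation is of order $\epsilon$. First-order perturbation theory in Eq.~(\ref{eq:V}), with $M\simeq\gamma_R/(\gamma_R-4in)$, gives at fixed $\gamma_R$
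\begin{equation}
\re z_n(\mathbf d)=\alpha\Big[1-(1+S_n)\frac{b_n(\mathbf d)}{\beta}\Big]-4\lambda n+O(\epsilon^2),
\qquad S_n=\frac{\gamma_R(\gamma_R+4\eta n)}{\gamma_R^2+16n^2}.
\label{eq:bands}
\end{equation}
The positive number $b_n$ is the mean of $|u_0(\mathbf r)|^2|u_n(\mathbf r-\mathbf d)|^2$,
\begin{equation}
b_n(\mathbf d)=\sum_{\mathbf Q}e^{-Q^2/4}L_n(Q^2/4)\cos(\mathbf Q\cdot\mathbf d).
\end{equation}
In the factor $1+S_n$, the first term is the static depletion of the reservoir. The second is its response to the beat between the mode and the lattice.

For $y>0$, the function $e^{-y/2}L_n(y)$ is bounded by $1$ in modulus and tends to zero with $n$. Hence $b_n\to1$ uniformly in $\mathbf d$. In the adiabatic approximation $S_n=1$, and for $\lambda=0$ the high bands are damped, with $\re z_n\to\alpha(1-2/\beta)<0$. For any finite $\gamma_R$ we have instead $S_n\to0$, and they grow at the rate $\alpha(1-1/\beta)>0$. For large $\gamma_R$, the change of sign occurs where $S_n=\beta-1$, that is, at
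\begin{equation}
n_*\simeq\gamma_R\,\frac{\eta+\sqrt{\eta^2+4(\beta-1)(2-\beta)}}{8(\beta-1)} .
\label{eq:nstar}
\end{equation}

A slow reservoir destabilizes even the first band. All Fourier coefficients of $b_1$ with $\mathbf Q\neq0$ are negative, because $Q^2/4\ge2\pi/\sqrt3>1$. Its minimum is therefore $b_1(0)$. Differentiating the Poisson identity $\sum e^{-tQ^2/4}=t^{-1}\sum e^{-Q^2/4t}$ at $t=1$ gives $b_1(0)=\beta/2$. To first order,
\begin{equation}
\max_{\mathbf d}\re z_1=\frac{\alpha}{2}(1-S_1)-4\lambda=2\alpha\,\frac{4-\eta\gamma_R}{\gamma_R^2+16}-4\lambda .
\label{eq:kohn}
\end{equation}
For $\lambda=0$, the cyclotron oscillation of the whole lattice thus grows when $\eta\gamma_R<4$.

The lowest band does not involve $\gamma_R$ at this order. It is governed by a $2\times2$ matrix with trace $-\epsilon\gamma_ch/\beta$ and determinant $(\epsilon/\beta)^2|\kappa+ig|^2(h^2-|h'|^2)$. Here $h=2b_0-\beta$, and $h'$ is the overlap of $u_0^2$ with the product of two lowest-level states of opposite Bloch vector. The band is stable when $h\ge|h'|$. This is the condition known from superconductors, which Sigal and Tzaneteas verified for the triangular lattice by evaluating a rapidly convergent series numerically~\cite{ST}.

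Given this result, the lattice is stable to first order in $\epsilon$ exactly when $\lambda\ge\lambda_c$, with
\begin{equation}
\lambda_c=\alpha\max_{n\ge1,\,\mathbf d}\frac{1-(1+S_n)b_n(\mathbf d)/\beta}{4n},\qquad 0<\lambda_c<\frac{\alpha}{8}.
\label{eq:lambdac}
\end{equation}
The lower bound comes from the high bands. For the upper bound, the term $n=1$ is at most $(1-S_1)/8$, and the terms $n\ge2$ are smaller than $1/4n$. Equation~(\ref{eq:kohn}) shows that $\lambda_c/\alpha\to1/8$ as $\gamma_R\to0$. Hence $\alpha/8$ is the smallest relaxation that stabilizes the lattice for all reservoir decay rates.

\subsection{Hole burning in a finite pumping spot}
\label{sec:hole}

We now return to $\lambda=0$ and a finite spot, with arbitrary $p$ and $\Omega$. Let $\av{\cdot}$ and $\Var$ denote the mean and the variance over the spot. The mean net gain is
\begin{equation}
\Delta=\frac{\gamma_c}{2}\big(\av X-1\big).
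\end{equation}

Averaging Eq.~(\ref{eq:X}), first as it stands and then after division by $X$, gives $\av X+\av{sX}=p$ and $p\av{1/X}=1+\av s$. Define $J=\av{(X-1)s}$. The particle balance $\int(X-1)s\,d^2r=0$ follows from Eq.~(\ref{eq:Phi}). It shows that $J\ge0$, since $X=0$ outside the spot. Eliminating $\av s$ and $\av{sX}$ yields the identity
\begin{equation}
\big(\av X-1\big)\big(p-\av X\big)=\av X\,J+\frac{p}{\av X}\Big\langle\frac{(X-\av X)^2}{X}\Big\rangle .
\label{eq:identity}
\end{equation}
The right side is at least $\Var X/p$, because $X\le p$. For a nonzero condensate $\av X<p$, so $\av X\ge1$ and
\begin{equation}
\Delta\ge\frac{\gamma_c\Var X}{2p(p-1)} .
\label{eq:gain}
\end{equation}
Any modulation of the reservoir thus leaves it above threshold on average.

To discuss large lattices we must say what they are. We call a sequence of rigid states with $R_P\to\infty$ a \emph{uniform lattice} if it has the following properties.
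\begin{enumerate}
\item[(i)] The cloud is bounded and confined to the spot: $s\le C$ and $\int_{r>R_P}(r/R_P)^8s\,d^2r=o(R_P^2)$.
\item[(ii)] It rotates at nearly the trap frequency, with bounded chemical potential: $\limsup|\delta|R_P^2<4$ and $|\mu|\le C$.
\item[(iii)] It is flat on large scales: both $f=\chi(s-\av s)$ and $f=\chi(X-\av X)$ satisfy
\[
\lim_{q_0\to0}\ \limsup_{R_P\to\infty}\ R_P^{-2}\int_{q<q_0}|\hat f|^2\,d^2q=0 .
\]
\item[(iv)] It has vortex cores of finite size and contrast: $|(\nabla-i\hat{\mathbf z}\times\mathbf r)\Phi|\le C$ in the spot, and $\Var s\ge1/C$.
\end{enumerate}
These conditions formalize the solid-body description of Ref.~\cite{KB}. They do not require periodicity, so defects and grain boundaries are allowed.

Such a lattice modulates the reservoir unless it moves too quickly. Multiply Eq.~(\ref{eq:X}) by $s-\av s$, average, and integrate by parts in $\theta$. This gives
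\begin{equation}
\av X\Var s=-\Big\langle\big(X-\av X\big)\Big[(s-\av s)(1+s)+\frac{w}{\gamma_R}\partial_\theta s\Big]\Big\rangle .
\end{equation}
By (iv), $|\partial_\theta s|\le CR_P$. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:gain}) then give
\begin{equation}
\Delta\ge\frac1C\Big(1+\frac{|w|R_P}{\gamma_R}\Big)^{-2}.
\label{eq:Delta}
\end{equation}

\subsection{Finite vortex lattices beyond the adiabatic approximation}
\label{sec:main}

A positive mean gain does not by itself imply an instability. The reservoir damps the modes that it can follow, and an amplified wave may leave the spot and be absorbed. Our main result is that neither effect is sufficient in a large lattice. Let $\Gamma$ be the supremum of $\re z$ over the eigenvalues with $\re z>0$, and put $\Gamma=0$ if there are none.

\begin{theorem}
Consider rigid states of Eq.~(\ref{eq:model}) that satisfy (i)--(iii), with arbitrary $\Omega$, and suppose that $R_P^2/(1+\gamma_R)\to\infty$. Then
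\begin{equation}
\Gamma\ge\Delta-o(1).
\end{equation}
\end{theorem}

The proof draws on two known ideas. High Landau levels average a potential over their orbits~\cite{PRV}, and the high-frequency eigenvalues of a damped wave equation are governed by the mean damping~\cite{Sjostrand}. As in Ref.~\cite{Sambou}, we locate complex eigenvalues with a regularized determinant.

We use the following facts about $\mathcal D=\det_3(1-T)$ for a Hilbert-Schmidt operator $T$ (Ref.~\cite{Simon}, Chap.~9). It is analytic in $T$ and vanishes exactly when $1-T$ has a kernel. Moreover,
\begin{equation}
\ln|\mathcal D|\le C\|T\|\,\|T\|_2^2,\qquad\text{and}\qquad
\ln\mathcal D=-\sum_{k\ge3}\frac{\Tr T^k}{k}\quad\text{if }\|T\|<1 .
\label{eq:det}
\end{equation}

Suppose that the theorem fails. Along a subsequence we then have $\Gamma\le\sigma$ and $\Delta\to\Delta_\infty$, for some $0\le\sigma<\Delta_\infty$. Put
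\begin{equation}
W_0=\kappa\av X-2ig\av s,\qquad\text{so that}\qquad \re W_0=\gamma_c/2+\Delta .
\end{equation}
We may assume that $\mu$ and $W_0$ converge, and that $\delta R_P^2\to\delta_0$ with $|\delta_0|<4$.

Choose $N=\lceil R_P\sqrt{1+\gamma_R}\,\rceil$, so that $1+\gamma_R\ll N\ll R_P^2$. We evaluate all operators at $z=\zeta-4in$, and write an overbar for the average over $1\le n\le N$. Since $\mathcal D(z)$ has no zeros for $\re z>\sigma$, the function
\begin{equation}
F(\zeta)=R_P^{-2}\;\overline{\ln\mathcal D(\zeta-4in)}
\end{equation}
is analytic for $\re\zeta>\sigma$. Its branch is fixed by the series in Eq.~(\ref{eq:det}) at large $\re\zeta$. We shall show that the limit of $F$ is singular on the line $\re\zeta=\Delta_\infty$. All constants below are uniform for $\zeta$ in compact subsets of $\re\zeta>0$.

\medskip
\noindent\emph{Step 1: Hilbert-Schmidt bounds.}
On the state $|n+j,l\rangle$, the operator $G_+$ equals $(a_j+i\delta l)^{-1}$, where
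\begin{equation}
a_j=\zeta+\gamma_c/2+i(2-\mu)+4ij .
\end{equation}
We have $\re a_j\ge\gamma_c/2$ and $|a_j|\ge(1+|j|)/C$. Split the distribution of $l$ at $|\delta l|=|a_j|/2$, and apply Markov's inequality to the tail. Equation~(\ref{eq:moments}), with $|\delta|\le4/R_P^2$ and $n\le R_P^2$, gives
\begin{equation}
\mathbb E\,\frac1{|a_j+i\delta l|^{2}}\le\frac4{|a_j|^2}+\frac{64\,\delta^4\,\mathbb E\,l^4}{\gamma_c^2|a_j|^4}\le\frac{C(1+r/R_P)^8}{1+j^2}.
\end{equation}
The same estimate holds for $G_-$ in level $n'$, with $|j|$ replaced by $n+n'$. We multiply by $f^2/\pi$, where $f=\chi+s$, and integrate over the plane. Condition (i) then yields
\begin{equation}
\|fG_+\Pi_{n+j}\|_2^2\le\frac{CR_P^2}{1+j^2},\qquad \|fG_-\|_2^2\le\frac{CR_P^2}{n}.
\label{eq:HS}
\end{equation}
Since $G_\pm$ are normal, these bounds also hold with $f$ on the right. The first also holds with $f$ replaced by the projector $\tilde\chi$ on $0\le L_z\le R_P^2$, by counting states.

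By Eq.~(\ref{eq:V}), we can write $\mathsf V=\mathsf V'f=f\mathsf V''$ with uniformly bounded $\mathsf V'$ and $\mathsf V''$. Hence $\|T\|\le C$ and $\|T\|_2^2\le CR_P^2$. Equation~(\ref{eq:det}) gives
\begin{equation}
\re F(\zeta)\le C .
\label{eq:upper}
\end{equation}

\medskip
\noindent\emph{Step 2: high levels see only the mean gain.}
Let $\mathsf V_0=\operatorname{diag}(W_0\tilde\chi,0)$, which commutes with $\mathsf G$. We claim that
\begin{equation}
\overline{\|\mathsf G(\mathsf V-\mathsf V_0)\mathsf G\|_2^2}=o(R_P^2).
\label{eq:key}
\end{equation}
By Eq.~(\ref{eq:HS}), the entries containing $G_-$ contribute $O(R_P^2N^{-1}\ln N)$. In the remaining entry, the levels $n+j$ with $|j|>j_0$ on either side contribute $O(R_P^2/j_0)$, and $j_0$ may be taken arbitrarily large. Since $\|G_+\|\le2/\gamma_c$, it suffices to prove that
\begin{equation}
\overline{\|\Pi_{n+j}Y\Pi_{n+j'}\|_2^2}=o(R_P^2)
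\end{equation}
for fixed $j,j'$ and for each of the three operators
\begin{equation}
Y_a=\chi-\tilde\chi,\qquad Y_b=W-W_0\chi,\qquad Y_c=\Phi M(z)\Phi^* .
\end{equation}
For $Y_b$ and $Y_c$ we use thermal weights. With $\rho=1-1/N$, any nonnegative sequence obeys $\overline{A_{n+j'}}\le C(1-\rho)\sum_{n\ge0}\rho^nA_n$.

(a) \emph{The edge.} The projectors $\chi$ and $\tilde\chi$ commute. Also $\Tr\chi\Pi_n=R_P^2$ and $\Tr\tilde\chi\Pi_n\le R_P^2+1$. Therefore
\begin{equation}
\|Y_a\Pi_n\|_2^2\le1+\frac2\pi\int_{r<R_P}\operatorname{Prob}\big(l\notin[0,R_P^2]\big)\,d^2r .
\end{equation}
For $\xi<r/R_P<1-\xi$, Chebyshev's inequality and Eq.~(\ref{eq:moments}) bound the probability by $(2n+1)/(\xi^4R_P^2)$. This tends to zero for $n\le N+j_0$. The rest of the spot has area $O(\xi R_P^2)$, and $\xi>0$ is arbitrary.

(b) \emph{The lattice potential.} The thermal average $(1-\rho)\sum_n\rho^n|\langle n+k|D(q/2)|n\rangle|^2$ is the $k$th Fourier coefficient, in $\tau$, of the thermal expectation of $D(-q/2)D(qe^{i\tau}/2)$. That expectation has modulus $\exp[-(N-\tfrac12)q^2\sin^2(\tau/2)]$. The average is therefore at most $\min\{1,C/(q\sqrt N)\}$. Equation~(\ref{eq:form}) and $\int|Y_b|^2d^2r\le CR_P^2$ give
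\begin{equation}
\overline{\|\Pi_{n+j}Y_b\Pi_{n+j'}\|_2^2}\le C\int_{q<q_0}|\hat Y_b|^2\,d^2q+\frac{CR_P^2}{q_0\sqrt N}.
\end{equation}
Inside the spot $Y_b$ is a combination of the two functions in (iii). Outside it equals $-2igs$, whose squared norm is $o(R_P^2)$ by (i). Letting first $R_P\to\infty$ and then $q_0\to0$ proves the bound.

(c) \emph{The response of the reservoir.} Let $\mathbf r_\tau$ be $\mathbf r$ rotated by the angle $w\tau$. By Eq.~(\ref{eq:M}),
\[
(Y_ch)(\mathbf r)=\int_0^\infty e^{-z\tau}k(\mathbf r,\tau)h(\mathbf r_\tau)\,d\tau,\qquad |k|\le C\gamma_Re^{-\gamma_R\tau}\chi,
\]
where $k$ does not depend on $z$. With $n'=n+j'$,
\begin{equation}
\|Y_c\Pi_{n'}\|_2^2=\int d^2r\iint d\tau\,d\tau'\;e^{-z\tau-z^*\tau'}\,k(\mathbf r,\tau)\,k^*(\mathbf r,\tau')\,\Pi_{n'}(\mathbf r_\tau,\mathbf r_{\tau'}).
\end{equation}
The exponential is $e^{4in'(\tau-\tau')}$ times a factor that is independent of $n'$ and has modulus at most $1$. For $|t|<1$, Eq.~(\ref{eq:kernel}) and the Laguerre generating function give
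\begin{equation}
\Big|\sum_{n}t^n\Pi_n(\mathbf r,\mathbf r')\Big|=\frac1{\pi|1-t|}\exp\Big[-\frac{|\mathbf r-\mathbf r'|^2}{2}\re\frac{1+t}{1-t}\Big]\le\frac1{\pi|1-t|}.
\end{equation}
We take $t=\rho e^{4i(\tau-\tau')}$ and obtain
\begin{equation}
\overline{\|Y_c\Pi_{n+j'}\|_2^2}\le CR_P^2\int_{-\infty}^{\infty}\gamma_Re^{-\gamma_R|\tau|}\min\Big\{1,\frac1{N|\sin2\tau|}\Big\}\,d\tau .
\end{equation}
The set $|\sin2\tau|<\xi$ contributes at most $C(1+\gamma_R)\xi$ to the integral, and its complement at most $2/(N\xi)$. Optimizing $\xi$ gives the bound $CR_P^2\sqrt{(1+\gamma_R)/N}=o(R_P^2)$. It holds for every $w$, and hence for every external rotation. This completes the proof of Eq.~(\ref{eq:key}).

\medskip
\noindent\emph{Step 3: the limit at large $\re\zeta$.}
Let $T_0=\mathsf V_0\mathsf G$ and $k\ge3$. Replace the factors $\mathsf V$ in $\Tr T^k$ by $\mathsf V_0$ one at a time. By cyclicity, each difference has the form
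\[
\Tr\big[\mathsf G(\mathsf V-\mathsf V_0)\mathsf G\;T'B\big],
\]
where $T'$ is $T$ or $T_0$ and $B$ is uniformly bounded. Since $\|T'\|_2\le CR_P$, Eq.~(\ref{eq:key}) makes the average of this trace $o(R_P^2)$. The operator $T_0$ is diagonal, and its trace is a Riemann sum in $l/R_P^2$. Hence
\begin{equation}
R_P^{-2}\,\overline{\Tr T^k}\ \longrightarrow\ \sum_{j\in\mathbb Z}\int_0^1\Big(\frac{W_0}{a_j+i\delta_0t}\Big)^kdt ,
\end{equation}
where $W_0$ and $\mu$ now take their limiting values.

For large $\re\zeta$ we have $\|T\|\le1/2$, so $|\Tr T^k|\le C2^{-k}R_P^2$. We may then pass to the limit term by term in Eq.~(\ref{eq:det}). Thus $F\to F_\infty$ for large $\re\zeta$, with
\begin{equation}
F_\infty'(\zeta)=\sum_{j\in\mathbb Z}\int_0^1\frac{W_0^3\,dt}{(a_j+i\delta_0t)^3\,(a_j+i\delta_0t-W_0)} .
\label{eq:Finf}
\end{equation}

\medskip
\noindent\emph{Step 4: analytic continuation.}
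The functions $e^F$ are analytic and free of zeros for $\re\zeta>\sigma$. By Eq.~(\ref{eq:upper}) they are locally bounded there, and by Step 3 they converge for large $\re\zeta$. By Vitali's theorem they converge throughout the half-plane, and by Hurwitz's theorem the limit has no zeros. Therefore $F_\infty$ continues analytically to $\re\zeta>\sigma$.

The right side of Eq.~(\ref{eq:Finf}) is analytic for $\re\zeta>\Delta_\infty$, so it agrees there with the derivative of this continuation. Now let $a_0-W_0$ decrease to zero through positive values. Then $\zeta$ approaches a point with real part $\Delta_\infty>\sigma$. The sum over $j\ne0$ stays bounded, because $|\delta_0|<4$. The term $j=0$ diverges, as a pole if $\delta_0=0$ and logarithmically otherwise. This contradiction proves the theorem.

\subsection{Vortex lattices with and without external rotation}
\label{sec:rotation}

We now combine the theorem with Eq.~(\ref{eq:Delta}), taking $\gamma_R$ bounded away from zero. By (ii), $w=2(1-\Omega)+O(R_P^{-2})$. A uniform lattice is therefore linearly unstable, with a growth rate that stays bounded away from zero, whenever
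\begin{equation}
R_P^2/\gamma_R\to\infty\qquad\text{and}\qquad |1-\Omega|\,R_P\le C\gamma_R .
\label{eq:criterion}
\end{equation}

For $\Omega=1$, the rotation applied in Ref.~\cite{Sun}, the second condition always holds. No finite reservoir decay rate can then support arbitrarily large stable uniform lattices. Since the number of vortices is about $R_P^2$~\cite{KB}, a stable lattice holds at most of order $\gamma_R$ vortices. In laboratory units this number is of order $\gamma_R/\omega$.

For the spontaneous lattice, $\Omega=0$, Eq.~(\ref{eq:criterion}) gives an instability for $\gamma_R^{1/2}\ll R_P\lesssim\gamma_R$. This window lies entirely in the regime $\gamma_R\gg\gamma_c$, and it widens as the reservoir becomes faster.

For $\Omega\neq1$ and $R_P\gg\gamma_R$, the outer vortices pass over the reservoir too quickly, and Eq.~(\ref{eq:Delta}) no longer keeps $\Delta$ away from zero. If $\gamma_R$ is large, the central vortices still burn holes, and a weaker form of instability survives. Fix $\Omega$, let $\gamma_R\to\infty$, and choose $R_0$ with $\gamma_R\ll R_0^2\ll\min\{R_P^2,\gamma_R^2\}$. Assume that (iii) and (iv) also hold on the disk $r<R_0$. In the next two paragraphs $\chi$, $\tilde\chi$, $N$ and all averages refer to this disk.

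Equation~(\ref{eq:identity}) remains valid. Now $\gamma_cJ$ is the outward particle flux divided by the area, which is $O(1/R_0)$ by (iv). Hence $\Delta$ is again bounded away from zero. Let $P_n$ project on the $u$ components in level $n$ with $0\le l\le R_0^2$. As $\mathsf V$ commutes with $\chi$, the estimates of Steps 1 and 2 give $\overline{\|\mathsf G(\mathsf V-W_0)P_n\|_2^2}=o(R_0^2)$. The rank of $P_n$ exceeds $R_0^2$, so some basis state $e=|n,l\rangle$ has $\|\mathsf G(\mathsf V-W_0)e\|\to0$.

Pass to a subsequence as before, and fix $\zeta$ so that $a_0-W_0\to0$. Then $\re z=\Delta_\infty$ and $(\mathsf G^{-1}-W_0)e\to0$, because $\delta R_0^2\to0$. Unless $z$ is an eigenvalue, the full Green's function $\mathcal G=(\mathsf G^{-1}-\mathsf V)^{-1}=\mathsf G+\mathcal G\mathsf V\mathsf G$ exists and satisfies
\begin{equation}
e=\mathcal G(\mathsf G^{-1}-W_0)e-(1+\mathcal G\mathsf V)\,\mathsf G(\mathsf V-W_0)e .
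\end{equation}
This forces $\|\mathcal G\|\to\infty$. But $\mathcal G$ is the Laplace transform of the linearized evolution of the condensate. That evolution therefore admits no bound $Ce^{\sigma t}$ with $\sigma<\Delta_\infty$ and $C$ independent of the size. Small perturbations are amplified by a factor that diverges with the lattice size.

The scale $R_P^2\sim\gamma_R$ has a simple interpretation. An orbit in level $n$ has radius about $\sqrt n$, so the first growing band of Eq.~(\ref{eq:nstar}) fits into the spot when $R_P^2\gtrsim n_*\propto\gamma_R$. This suggests that the power of $\gamma_R$ in Eq.~(\ref{eq:criterion}) is optimal, although we have not proved that smaller lattices are stable.

The nonrotating ODGPE snapshots of Ref.~\cite{Sun} have $R_P^2/\gamma_R\approx0.002$, $0.3$, $3$ and $200$, and a lattice appears only in the first two. This agrees with our scale but does not test it, since $R_P=5$ is not asymptotically large and other parameters vary between the runs. For the same reason, we do not contradict the lattice found there at $\Omega=1$. Our result shows that it cannot remain both uniform and stable as the spot is enlarged.

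\section{Conclusion}
\label{sec:summary}

We have studied analytically the stability of vortex lattices in a circularly pumped polariton condensate with a dynamical reservoir. An exact identity shows that the holes burnt by the vortices leave a positive mean gain. For $R_P^2\gg1+\gamma_R$, a uniform lattice has a mode that grows at least at this rate, whatever the pump power and the interactions. Under rotation at the trap frequency, the number of vortices in a stable uniform lattice is thus limited to order $\gamma_R/\omega$ in laboratory units. The spontaneous lattice meets the same limit when the reservoir is fast. The adiabatic approximation misses this instability, so it fails for large lattices however large $\gamma_R/\gamma_c$ may be. Near threshold, a relaxation coefficient equal to one eighth of the net gain stabilizes the infinite lattice for every $\gamma_R$.

The finite-size results are asymptotic and take properties (i)--(iv) as the definition of a lattice. We have constructed lattices only for the infinite pump. We have not determined the constant in the size limit or the nonlinear state that follows the instability. For a nonrotating system with bounded $\gamma_R$ and $R_P\to\infty$, the theorem and Eq.~(\ref{eq:gain}) show only that a stable uniform lattice must leave the reservoir unmodulated, $\Var X\to0$. Whether such a lattice can be stable remains open.

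\end{document}
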